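\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{Dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Nonlocal singular equations via contraction]{Nonlocal elliptic equations with singular nonlinearities via the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arora, Nguyen and R\u adulescu on the existence, uniqueness and boundary behavior of the weak-dual solution of $\LL u=u^{-q}$, where $\LL$ is an operator whose Green kernel obeys two-sided bounds in a bounded $C^2$ domain. Starting from the linear equation, we raise the exponent from $0$ to $q$ by finitely many applications of Banach's fixed point theorem. The iteration takes place among functions that already have the required boundary behavior, so neither regularization of the nonlinearity nor compactness is needed. The argument dispenses with the continuity of the kernel, covers a larger range of parameters, and gives the exact logarithmic rate in the part of the critical case that was left open.

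\smallskip
\noindent\textsc{Key words}: singular nonlinearity; Green kernel; weak-dual solution; maximum principle; Thompson metric.

\smallskip
\noindent\textsc{2020 Mathematics Subject Classification}: 35J61, 35J75, 35R11, 47H10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several inequivalent operators play the role of the fractional Laplacian in a bounded domain. Their Green kernels have a common shape, governed by the order $2s$ of the operator and a boundary exponent $\gamma$, and this allows them to be studied together. For such an operator $\LL$ and for $q>0$, this note concerns the problem
\begin{equation}\label{P}\tag{$P$}
\left\{
\begin{aligned}
\LL u&=u^{-q},\quad u>0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega\ \text{(or in $\R^N\setminus\Omega$, according to the operator)}.
\end{aligned}
\right.
\end{equation}

For the Laplacian, the basic results are due to Crandall, Rabinowitz and Tartar \cite{CRT} and to Lazer and McKenna \cite{LM}. An approach through the Green function was developed by Gomes \cite{Go}. The restricted fractional Laplacian was treated by Adimurthi, Giacomoni and Santra \cite{AGS}. Klimsiak \cite{K} obtained existence and uniqueness of probabilistic solutions for operators associated with Dirichlet forms, by regularizing the nonlinearity and using stochastic calculus. Pointwise bounds for nonlinear integral equations whose kernels satisfy a maximum principle were proved by Grigor'yan and Verbitsky \cite{GV}.

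Operators described by Green kernel bounds were studied by Bonforte, Figalli and V\'azquez \cite{BFV} and by Abatangelo, G\'omez-Castro and V\'azquez \cite{AGV}. In that framework, Arora, Nguyen and R\u adulescu \cite[Theorems 3.3 and 3.4]{ANR} showed that \eqref{P} has a unique weak-dual solution and classified its boundary behavior into three regimes. They establish a Kato inequality, solve $\LL u=(u+\epsilon)^{-q}$ by Schauder's theorem, and derive bounds uniform in $\epsilon$ separately in each regime. The critical regime further requires a five-region estimate of a Green potential and an infinite iteration on the power of a logarithm. Sub- and supersolution methods and estimates of Green potentials for related operators can be found in \cite{BVW} and in the recent paper \cite{BW}.

\medskip
\noindent\textbf{Objectives of this paper.}
We prove the two theorems just cited by a single argument with three ingredients.
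\begin{enumerate}
\item By the maximum principle and scaling, the solution of $\LL u=au^{-p}$ depends on the weight $a$ with Lipschitz constant $1/(p+1)$ for the distance $\|\ln(u/v)\|_{L^\infty}$.
\item Integrating the kernel over concentric balls shows that the Green potential of $\phi^{-q}$ is comparable to $\phi$, where $\phi$ is the expected boundary profile.
\item By (1), a factor $u^{-\theta}$ with $\theta<1$ can be absorbed into the weight by a contraction. Thus solvability passes from the exponent $p$ to $p+\theta$, and (2) starts the induction at $p=0$.
\end{enumerate}
Only textbook analysis is used; no result of \cite{ANR} or of the other papers cited enters the proofs. The problems with source and absorption terms, which \cite{ANR} treats as applications of these theorems, are not considered here.

Several of the ideas are classical. The distance in (1) is Thompson's metric \cite{T}, and its use for monotone maps of homogeneity less than one in absolute value is well known (see also \cite{B}). By itself that device reaches only $q<1$. The induction in (3), a variant of the method of continuity, removes this restriction; we have not found it in the literature on \eqref{P}. Proposition \ref{prop:max} is the domination principle of potential theory, proved by the usual energy and truncation arguments (cf.\ \cite{BD,M}). Estimates of the type of Lemma \ref{lem:green} appear in \cite{AGV,ANR,BVW,BW}, and our contribution there is a short proof.

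\medskip
\noindent\textbf{Outline of the paper.}
Sections \ref{sec:def} and \ref{sec:main} contain the hypotheses and the statement. The proof occupies Sections \ref{sec:max} and \ref{sec:sing}. Section \ref{sec:non}, which is not needed for the main theorem, shows that the range of $q$ is optimal when $\gamma>s-\frac12$.

\section{Definitions and assumptions}\label{sec:def}

\subsection{Notation and function spaces}
Let $\Omega\subset\R^N$ be a bounded $C^2$ domain, let $s,\gamma\in(0,1]$, and suppose $N>2s$. Put $\delta(x)=\dist(x,\R^N\setminus\Omega)$ and $d=2\diam\Omega$, so that $\delta\le d/4$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants, and $\wedge$, $\vee$ denote minimum and maximum. All functions are measurable, and two functions are identified if they agree a.e.

We write $L^1(\Omega,\delta^\gamma)$ for $L^1(\Omega,\delta^\gamma dx)$. For $s<1$ let $H^s_{00}(\Omega)=\{u\in H^s(\Omega):u/\delta^s\in L^2(\Omega)\}$, where $H^s(\Omega)$ is defined by the Gagliardo seminorm, and let $H^1_{00}(\Omega)=H^1_0(\Omega)$. These spaces are stable under composition with Lipschitz functions that vanish at $0$.

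\subsection{Main assumptions}
The hypotheses and their labels are those of \cite{ANR}.
\begin{itemize}
\item[(L1)] The linear operator $\LL:C_c^\infty(\Omega)\to L^2(\Omega)$ is symmetric and positive.
\item[(L2)] $\|u\|_{L^2}^2\lesssim\langle\LL u,u\rangle_{L^2}$ for $u\in C_c^\infty(\Omega)$.
\end{itemize}
The Friedrichs extension, again denoted by $\LL$, therefore has a bounded inverse on $L^2(\Omega)$. Its form domain $\HH=\dom(\LL^{1/2})$ is a Hilbert space for $\langle u,v\rangle_\HH=\langle\LL^{1/2}u,\LL^{1/2}v\rangle_{L^2}$.
\begin{itemize}
\item[(L3)] $\HH=H^s_{00}(\Omega)$.
\item[(L4)] $\langle P(u),v\rangle_\HH\le\langle u,P'(u)v\rangle_\HH$ whenever $u,v\in\HH\cap L^\infty(\Omega)$, $v\ge0$, and $P\in C^{1,1}(\R)$ is smooth and convex with $P(0)=P'(0)=0$.
\item[(G1)] There is an operator $\GG$ with $\GG[f]\in\dom(\LL)$ and $\LL\GG[f]=f$ for $f\in C_c^\infty(\Omega)$.
\item[(G2)] $\GG[f](x)=\int_\Omega G(x,y)f(y)\,dy$ for a symmetric Borel kernel $G$ satisfying
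\[
G(x,y)\asymp|x-y|^{2s-N}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^\gamma,\qquad x\ne y.
\]
\end{itemize}
Examples include the restricted, censored and spectral fractional Laplacians \cite[Section 2.3]{ANR}. The remaining hypothesis (G3) of \cite{ANR}, on the continuity of $G$, will not be needed.

\section{Description of the main result}\label{sec:main}

\begin{definition}
A \emph{weak-dual solution} of \eqref{P} is a positive function $u$ on $\Omega$, extended by zero outside $\Omega$, such that $u,u^{-q}\in L^1(\Omega,\delta^\gamma)$ and
\begin{equation}\label{eq:wd}
\int_\Omega u\,\xi\,dx=\int_\Omega u^{-q}\,\GG[\xi]\,dx\qquad\text{for all }\xi\in\delta^\gamma L^\infty(\Omega).
\end{equation}
\end{definition}

For $\xi\ge0$, Tonelli's theorem and the symmetry of $G$ turn the right-hand side into $\int_\Omega\GG[u^{-q}]\,\xi\,dx$. Hence, for positive $u\in L^1(\Omega,\delta^\gamma)$, condition \eqref{eq:wd} is equivalent to
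\begin{equation}\label{eq:int}
u=\GG[u^{-q}]\quad\text{a.e. in }\Omega.
\end{equation}

Set
\[
\alpha=\gamma\wedge\frac{2s}{q+1},\qquad q^*=\frac{2s}{\gamma}-1,\qquad
q^{**}=\begin{cases}\frac{\gamma+1}{2s-\gamma-1}&\text{if }\gamma<2s-1,\\ +\infty&\text{if }\gamma\ge2s-1.\end{cases}
\]
Note that $\alpha=\gamma$ exactly when $q\le q^*$.

\begin{theorem}\label{thm:main}
Assume \textup{(L1)--(L4)} and \textup{(G1)--(G2)}, and let $q>0$ satisfy
\begin{equation}\label{eq:range}
q\alpha<\gamma+1.
\end{equation}
Then \eqref{P} has exactly one weak-dual solution $u_*$, and the following estimates hold in $\Omega$.

\textsc{I. Weak singularity.} If $q<q^*$, then $u_*\asymp\delta^\gamma$.

\textsc{II. Critical singularity.} If $q=q^*$, then $u_*\asymp\delta^\gamma\big(\ln\frac d\delta\big)^{\gamma/(2s)}$.

\textsc{III. Strong singularity.} If $q>q^*$, then $u_*\asymp\delta^{2s/(q+1)}$.
\end{theorem}

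\begin{remark}\label{rem:range}
Condition \eqref{eq:range} holds in every case of \cite[Theorems 3.3 and 3.4]{ANR}:
\begin{itemize}
\item if $q<q^*$ and $\gamma\ge s-\frac12$, then $q\alpha=q\gamma<2s-\gamma\le\gamma+1$;
\item if $q=q^*$ and $\gamma>s-\frac12$, then $q\alpha=2s-\gamma<\gamma+1$;
\item if $q>q^*$, then $q\alpha=\frac{2sq}{q+1}$, and \eqref{eq:range} is equivalent to $q<q^{**}$.
\end{itemize}
The restriction $\gamma<2s$ made there is unnecessary. For $q=q^*$ and $s-\frac12<\gamma<s$, the bounds in \cite{ANR} are $\delta^\gamma\lesssim u_*\lesssim\delta^\gamma\ln(d/\delta)$, and the authors ask whether they can be improved. Part II gives the exact rate.
\end{remark}

\section{Maximum principle and comparison inequality}\label{sec:max}

From now on (L1)--(L4) and (G1)--(G2) are in force.

\begin{proposition}\label{prop:max}
Suppose that $\GG[|f|]<\infty$ a.e.\ and that $\{f>0\}\cap\{\GG[f]>0\}$ is a null set. Then $\GG[f]\le0$ a.e.
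\end{proposition}

\begin{proof}
\textbf{Step 1: bounded $f$.} Since $G(x,y)\lesssim|x-y|^{2s-N}$, the operator $\GG$ is bounded on $L^2(\Omega)$ and on $L^\infty(\Omega)$. By (G1) it agrees with $\LL^{-1}$ on $C_c^\infty(\Omega)$, hence on $L^2(\Omega)$. Thus $w=\GG[f]$ belongs to $\HH\cap L^\infty(\Omega)$, and $\langle w,\zeta\rangle_\HH=\int_\Omega f\zeta\,dx$ for $\zeta\in\HH$.

Fix a smooth convex $P\ge0$, with $P'$ and $P''$ bounded, that vanishes exactly on $(-\infty,0]$. By (L3), both $P(w)$ and $P'(w)P(w)$ lie in $\HH\cap L^\infty(\Omega)$. They are nonnegative and vanish a.e.\ on $\{f>0\}$. So (L4) gives
\[
\|P(w)\|_\HH^2\le\langle w,P'(w)P(w)\rangle_\HH=\int_\Omega fP'(w)P(w)\,dx\le0 .
\]
Hence $P(w)=0$, that is, $w\le0$.

\textbf{Step 2: general $f$.} Fix $\epsilon>0$ and define the bounded nonnegative functions
\[
g_n=(f^-\wedge n)+\epsilon,\qquad f_n=(f^+\wedge n)\mathbf 1_{A_n},\qquad\text{where } A_n=\{\GG[f^+]\le\GG[g_n]\}.
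\]
The set $\{f_n>g_n\}$ is contained in $A_n$, where $\GG[f_n]\le\GG[f^+]\le\GG[g_n]$. Step 1 applied to $f_n-g_n$ therefore yields $\GG[f_n]\le\GG[g_n]$ a.e.\ in $\Omega$.

The functions $\GG[g_n]$ increase to $\GG[f^-]+\epsilon\GG[1]$, which by hypothesis is strictly larger than $\GG[f^+]$ a.e.\ on $\{f>0\}$. Hence $f_n\uparrow f^+$ a.e., and monotone convergence gives $\GG[f^+]\le\GG[f^-]+\epsilon\GG[1]$ a.e. Let $\epsilon\to0$.
\end{proof}

For $u,v:\Omega\to(0,\infty)$, put
\[
\varrho(u,v)=\|\ln u-\ln v\|_{L^\infty(\Omega)}\in[0,\infty].
\]

\begin{lemma}\label{lem:comp}
Let $p\ge0$, and let $a,b,u,v:\Omega\to(0,\infty)$ satisfy $u=\GG[au^{-p}]$ and $v=\GG[bv^{-p}]$. Then
\[
\varrho(u,v)\le\frac{\varrho(a,b)}{p+1}.
\]
In particular, $u=v$ if $a=b$.
\end{lemma}

\begin{proof}
We may assume $\varrho(a,b)<\infty$. Put $\lambda=e^{\varrho(a,b)/(p+1)}$, so that $a\le\lambda^{p+1}b$, and put $f=au^{-p}-\lambda bv^{-p}$. Then $\GG[|f|]\le u+\lambda v<\infty$ and $\GG[f]=u-\lambda v$. Where $u>\lambda v$, we have $au^{-p}\le\lambda^{p+1}b(\lambda v)^{-p}$, which says that $f\le0$. By Proposition \ref{prop:max}, $u\le\lambda v$. By symmetry, $v\le\lambda u$.
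\end{proof}

\section{The singular problem}\label{sec:sing}

\subsection{An estimate on the Green kernel}
For $0<t\le d$, put $\ell(t)=\ln(2d/t)$. This function is decreasing, and $\ell(t)\asymp\ell(\tau)$ whenever $t\asymp\tau$.

\begin{lemma}\label{lem:green}
Let $h(t)=t^{-\beta}\ell(t)^{-\sigma}$ with $\beta<\gamma+1$ and $\sigma\ge0$. Then
\[
\GG[h(\delta)](x)\asymp\delta(x)^\gamma\int_{\delta(x)}^d t^{2s-\gamma-1}h(t)\,dt,\qquad x\in\Omega.
\]
\end{lemma}

\begin{proof}
Fix $x$ and write $r=\delta(x)$. No constant below depends on $x$.

\textbf{Step 1: integrals over balls.} Let $D_t=\Omega\cap B(x,t)$. We claim that
\begin{equation}\label{eq:ball}
\int_{D_t}\delta^\gamma h(\delta)\,dy\asymp t^N(r\vee t)^\gamma h(r\vee t),\qquad 0<t\le d.
\end{equation}
If $t\le r/2$, this holds because $D_t=B(x,t)$ and $\delta\asymp r$ there. Let $t>r/2$, so that $r\vee t\asymp t$ and $\delta<3t$ on $D_t$. By the uniform interior cone condition, $D_t$ contains a ball of radius comparable to $t$ on which $\delta\asymp t$. This gives the lower bound.

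Since $\ell(\delta)^{-\sigma}\lesssim\ell(t)^{-\sigma}$ on $D_t$, the upper bound follows from
\[
\int_{D_t}\delta^{\gamma-\beta}\,dy\lesssim t^{N-1}\int_0^{Ct}\tau^{\gamma-\beta}\,d\tau\lesssim t^{N+\gamma-\beta}.
\]
The second inequality holds because $\gamma-\beta>-1$. For the first, if $t\le t_0(\Omega)$, then $B(x,t)$ lies in a boundary chart in which $\Omega=\{y_N>\psi(y')\}$ and $\delta(y)\asymp y_N-\psi(y')$, and we integrate first in $y_N$. If $t>t_0$, we need only $\delta^{\gamma-\beta}\in L^1(\Omega)$, which follows from the same computation in finitely many charts.

\textbf{Step 2: integration over the radius.} Put $k(t)=t^{2s-N}(r\vee t)^{-2\gamma}$ and $\rho=|x-y|\le d/2$. Then
\[
G(x,y)\asymp r^\gamma\delta(y)^\gamma k(\rho)\asymp r^\gamma\delta(y)^\gamma\int_\rho^d k(t)\,\frac{dt}t .
\]
The first relation is (G2), since $\delta(y)\asymp r$ if $\rho\le r/2$, while $r,\delta(y)<3\rho$ otherwise. The second holds because $k(t)\le(\rho/t)^{N-2s}k(\rho)$ for $t\ge\rho$, with $N>2s$, and $k\asymp k(\rho)$ on $(\rho,2\rho)$. Tonelli's theorem and \eqref{eq:ball} now give
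\[
\frac{\GG[h(\delta)](x)}{r^\gamma}\asymp\int_0^d k(t)\Big(\int_{D_t}\delta^\gamma h(\delta)\,dy\Big)\frac{dt}t
\asymp\int_0^d t^{2s-1}(r\vee t)^{-\gamma}h(r\vee t)\,dt .
\]
In the last integral the interval $(0,r)$ contributes $r^{2s-\gamma}h(r)/(2s)$. This is comparable to the contribution of $(r,2r)$, so it may be dropped.
\end{proof}

Define the boundary profile
\[
\phi=\delta^\alpha\quad\text{if }q\ne q^*,\qquad\qquad
\phi=\delta^\gamma\ell(\delta)^{1/(q+1)}\quad\text{if }q=q^*.
\]
Then $\phi^{-q}=h(\delta)$, where $\beta=q\alpha$ and $\sigma$ equals $0$ or $q/(q+1)$, respectively. For $0<r\le d/4$,
\[
\int_r^d t^{2s-\gamma-1}h(t)\,dt=
\begin{cases}
\int_r^d t^{\gamma(q^*-q)}\,\frac{dt}{t}\asymp1&\text{if }q<q^*,\\[4pt]
\int_r^d\ell(t)^{-q/(q+1)}\,\frac{dt}t\asymp\ell(r)^{1/(q+1)}&\text{if }q=q^*,\\[4pt]
\int_r^d t^{\alpha-\gamma}\,\frac{dt}{t}\asymp r^{\alpha-\gamma}&\text{if }q>q^*.
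\end{cases}
\]
Under \eqref{eq:range}, Lemma \ref{lem:green} applies and shows in all three cases that
\begin{equation}\label{eq:profile}
\GG[\phi^{-q}]\asymp\phi\quad\text{in }\Omega.
\end{equation}

\subsection{Existence, uniqueness and boundary behavior}
Let $X=\{u:u\asymp\phi\}$, where the constants may depend on $u$. The map $u\mapsto\ln(u/\phi)$ is an isometry of $(X,\varrho)$ onto $L^\infty(\Omega)$, so $X$ is complete.

\begin{proposition}\label{prop:exist}
Assume \eqref{eq:range}. For every $p\ge0$ and every $a\asymp\phi^{p-q}$, the equation $u=\GG[au^{-p}]$ has a solution in $X$.
\end{proposition}

\begin{proof}
For $p=0$, take $u=\GG[a]$, which lies in $X$ by \eqref{eq:profile}. It therefore suffices to show that if the assertion holds for $p$, then it holds for $p+\theta$ whenever $0<\theta<1$.

Let $a\asymp\phi^{p+\theta-q}$. For $v\in X$ we have $av^{-\theta}\asymp\phi^{p-q}$, so there is $Tv\in X$ with
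\[
Tv=\GG\big[av^{-\theta}\,(Tv)^{-p}\big].
\]
By Lemma \ref{lem:comp}, $Tv$ is unique and
\[
\varrho(Tv,Tw)\le\frac{\varrho(av^{-\theta},aw^{-\theta})}{p+1}=\frac{\theta}{p+1}\,\varrho(v,w),\qquad v,w\in X.
\]
Thus $T$ is a contraction of $X$. Its fixed point solves $u=\GG[au^{-(p+\theta)}]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Proposition \ref{prop:exist} with $p=q$ and $a=1$ gives a solution $u_*\asymp\phi$ of \eqref{eq:int}. By \eqref{eq:profile}, its representative $\GG[u_*^{-q}]$ is comparable to $\phi$ at every point of $\Omega$. This proves I--III, since $\ell(\delta)\asymp\ln(d/\delta)$ and $1/(q^*+1)=\gamma/(2s)$.

The function $u_*$ is bounded and tends to zero at $\partial\Omega$, and $u_*^{-q}\delta^\gamma\lesssim\delta^{\gamma-q\alpha}$ is integrable by \eqref{eq:range}. Hence $u_*$ is a weak-dual solution. Every weak-dual solution satisfies \eqref{eq:int}, so it equals $u_*$ by Lemma \ref{lem:comp}, which does not require membership in $X$.
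\end{proof}

\section{Application: optimality of the second critical exponent}\label{sec:non}

The range $q\ge q^{**}$ is left open at the end of \cite[Section 3]{ANR}. When $\gamma>s-\frac12$, the same tools settle it.

\begin{proposition}
If $s-\frac12<\gamma<2s-1$ and $q\ge q^{**}$, then \eqref{P} has no weak-dual solution.
\end{proposition}

\begin{proof}
For small $t>0$ let $S_t=\{t<\delta<2t\}$, so that $|S_t|\asymp t$. Choose $\beta\in(2s-\gamma,\gamma+1)$. Lemma \ref{lem:green} gives $\GG[\delta^{-\beta}]\asymp\delta^{2s-\beta}$ and $\GG[1]\asymp\delta^\gamma$. Hence, with $C$ independent of $t$,
\[
\GG[\mathbf 1_{S_t}]\le(2t)^\beta\,\GG[\delta^{-\beta}]\le Ct^{2s-\gamma}\,\GG[1]\quad\text{on }S_t.
\]
Proposition \ref{prop:max}, applied to $\mathbf 1_{S_t}-Ct^{2s-\gamma}$, shows that $\GG[\mathbf 1_{S_t}]\lesssim t^{2s-\gamma}\delta^\gamma$ a.e.\ in $\Omega$.

Suppose that $u$ is a weak-dual solution. Taking $\xi=\mathbf 1_{S_t}$ in \eqref{eq:wd} gives $\int_{S_t}u\,dx\lesssim t^{2s-\gamma}$. By Jensen's inequality and $q\ge q^{**}$,
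\[
\int_{S_t}u^{-q}\delta^\gamma\,dx\ge t^\gamma|S_t|^{q+1}\Big(\int_{S_t}u\,dx\Big)^{-q}\gtrsim t^{\gamma+1-q(2s-\gamma-1)}\ge1 .
\]
As $t\to0$, this contradicts $u^{-q}\in L^1(\Omega,\delta^\gamma)$.
\end{proof}

If $\gamma>s-\frac12$, then $q^*<q^{**}$. In view of Remark \ref{rem:range}, problem \eqref{P} then has a weak-dual solution if and only if $q<q^{**}$. For $\gamma\le s-\frac12$ we make no claim outside the range \eqref{eq:range}.

\end{document}
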